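\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Sparser Additive Spanners Below the $n^{4/3}$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every unweighted $n$-vertex graph has a spanner with $O(n^{4/3})$ edges and additive error $6$, and polynomially sparser spanners require polynomial error. The rate at which the size can drop as the error $\beta$ grows is a long-standing open problem. The best known size, due to Bodwin and Vassilevska Williams, is roughly $n^{4/3}/\beta^{7/9}$.

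We show that this tradeoff is not optimal. For every $6\le\beta\le n^{1/8}$, every graph has a $+\beta$ spanner with $n^{4/3+o(1)}/\beta^{7/6}$ edges. For $n^{1/8}\le \beta\le n^{1/5}$ we obtain $n^{23/18+o(1)}/\beta^{13/18}$ edges, which is again a polynomial improvement.

Closer to the threshold, the exponent of $\beta$ more than doubles. For every $\epsilon>0$ there is $\delta>0$ such that $n^{4/3+o(1)}/\beta^{5/3-\epsilon}$ edges suffice for all $6\le\beta\le n^{\delta}$.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Let $G=(V,E)$ be an unweighted undirected graph on $n$ vertices, and let $\beta\ge0$. A spanning subgraph $H$ of $G$ is a \emph{$+\beta$ spanner} if all $s,t\in V$ satisfy
\[
\dist_H(s,t)\le \dist_G(s,t)+\beta .
\]
The number $\beta$ is the \emph{additive error} of $H$, and the number of edges of $H$ is its \emph{size}.

Aingworth et al.\ \cite{ACIM99} constructed $+2$ spanners of size $\tilde O(n^{3/2})$, Chechik \cite{Che13} constructed $+4$ spanners of size $\tilde O(n^{7/5})$, and Baswana et al.\ \cite{BKMP10} constructed $+6$ spanners of size $O(n^{4/3})$. In STOC'16, Abboud and Bodwin \cite{AB17} proved that this sequence cannot be continued: for every fixed $\gamma>0$, size $n^{4/3-\gamma}$ forces error $n^{\Omega(1)}$ on some graphs. What remains open is how large this polynomial error has to be.

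The known upper bounds near the threshold have the form $n^{4/3}/\beta^{c}$, up to lower-order factors. Baswana et al.\ \cite{BKMP10} obtained $c=1/3$. In SODA'13, Chechik \cite{Che13} obtained $c=2/3$. The state of the art is $c=7/9$, due to Bodwin and Vassilevska Williams \cite{BV21}. Specifically, for $\epsilon>0$ and $1\le k\le n^{1/3}$, their spanners have $O_\epsilon(nk)$ edges and error $O(n^{3/7+\epsilon}k^{-9/7})$. For $\omega(1)\le k\le o(n^{2/13})$ their bound relied on a conjecture about distance preservers, which Green-Maimon and Parter \cite{GP26} recently proved up to a logarithmic factor. At the sparsest end of the tradeoff, Tan and Zhang \cite{TZ23} reduced the error of spanners of size $\tilde O(n)$ to $O(n^{0.403})$.

In this paper we raise the exponent $c$ to $7/6$. More generally, we prove (Corollary \ref{cor main}) that for every $6\le \beta\le n^{1/5}$, every $n$-vertex graph has a $+\beta$ spanner of size
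\[
n^{o(1)}\cdot\left(\frac{n^{4/3}}{\beta^{7/6}}+\frac{n^{23/18}}{\beta^{13/18}}\right).
\]
The first term dominates when $\beta\le n^{1/8}$. Table \ref{tab} compares this bound with that of \cite{BV21}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
Size & $n^{5/4}$ & $n^{6/5}$ & $n^{19/16}$ & $n^{17/15}$\\ \hline
Error in \cite{BV21,GP26} & $n^{3/28}$ & $n^{6/35}$ & $n^{3/16}$ & $n^{9/35}$\\
Error in this paper & $n^{1/14}$ & $n^{4/35}$ & $n^{1/8}$ & $n^{1/5}$
\end{tabular}
\caption{Additive error at several sizes, ignoring factors $n^{\epsilon}$ and $n^{o(1)}$.}
\label{tab}
\end{table}

We also show that near the threshold $c$ can be taken arbitrarily close to $5/3$ (Corollary \ref{cor near}). In other words, as $\gamma\to0$, spanners of size $n^{4/3-\gamma}$ can have error $n^{(3/5+o(1))\gamma}$, whereas the previous bound was about $n^{9\gamma/7}$.

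These results do not determine the optimal tradeoff. We prove no matching lower bound, and we claim no improvement for $\beta>n^{1/5}$. In particular, the case of linear size is not affected.

\subsection{Technical Overview}

This subsection is informal and ignores factors $n^{o(1)}$.

Our construction follows the approach of \cite{BV21}, in which the graph is covered by clusters of radius about $\beta$, and exact distance preservers are built inside the clusters. Suppose that we can afford $k$ edges per vertex. A cluster with $N$ vertices needs only $N/\beta$ entry points, or \emph{ports}. If every pair of ports costs $w$ edges beyond the budget of $Nk$, then a cluster with $N\le \beta^2k/w$ can be crossed with no error. Errors arise only in larger clusters. As in \cite{TZ23}, we build subset spanners inside these clusters, and then a path that accumulates error $\beta$ has $\beta^3k/w$ vertices in its vicinity. We hit these vicinities by a small set of hubs, and connect the hubs in the manner of \cite{Woo10,Che13}. The whole construction stays within the budget when
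\[
n\le k^3\beta^5/w^3 .
\]

It remains to make $w$ small. We show that $w=\beta^{1/2}$ suffices when $k\ge\beta^{3/2}$, and that $w=\beta^{\epsilon}$ suffices when $k$ is a large enough power of $\beta$. The proof has two ingredients.

The first concerns \emph{rigid} systems, namely acyclic systems of paths in which every path is the only route between any two of its vertices. We show that if the paths have $\ell$ vertices and an average vertex lies on $d\ge\ell$ of them, then some vertex reaches $\ell^3d$ vertices.

The second is an amplification argument. Call a vertex $y$ a \emph{landmark} of a piece of a shortest path if the piece heads straight towards $y$. In a minimal preserver, the pieces with a common landmark form a rigid system. If the pieces have many landmarks, then these systems have large degree, and so their vertices reach many other vertices. But every vertex that a piece reaches in this way is again a landmark of it. Hence, if the preserver is too dense, the number of landmarks can be increased repeatedly until it exceeds $n$. With a different notion of landmark, the same argument applies to rigid systems themselves. It improves $\ell^3d$ to $\ell^ad$ for any constant $a$, provided that $d$ is a large enough power of $\ell$.

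\subsection{Related Work}

Distance preservers were introduced by Coppersmith and Elkin \cite{CE06}. Upper bounds for unweighted graphs were improved in \cite{BV21,CCTY26,GP26}. From these papers we take the assignment of every edge of a minimal preserver to a pair that needs it. We also take the observation that the distances to two nearby vertices change in the same way on all but a few steps of a shortest path that leads to one of them. Chen et al.\ \cite{CCTY26} use it to prove that neighborhoods in certain dense preservers grow quadratically.

Rigid systems are the acyclic bridge-free path systems of Bodwin, Hoppenworth and Trabelsi \cite{BHT23}. The proof of Lemma \ref{lem cubic} uses an observation from the sourcewise reachability preservers of Abboud and Bodwin \cite{AB18}: the paths leaving one source can enter another path only once.

For lower bounds on sparse additive spanners see \cite{AB17,HP18,BHVWX24}.

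\subsection{Outline}

Section \ref{sec prelim} fixes notation and quotes the results that we use. Section \ref{sec spanner} constructs spanners from an assumed bound on distance preservers; its outcome is Theorem \ref{thm reduction}. Section \ref{sec rigid} studies rigid systems. Section \ref{sec final} derives the required bounds on preservers and sets the parameters. The main results are stated in Corollaries \ref{cor main} and \ref{cor near}.

\subsection{Preliminaries}\label{sec prelim}

All graphs are unweighted and undirected, and logarithms are to base $2$. We assume that the input graph is connected and that $n$ is sufficiently large. Every auxiliary graph or path system has at most $n$ vertices. Set
\[
\tau=\lfloor\sqrt{\log n}\rfloor+1,\qquad \lambda=2^{\tau}.
\]
Then $\lambda^\tau>n$, $\lambda=n^{o(1)}$, and $\lambda$ exceeds every fixed power of $\log n$. We write $f\lesssim g$ if $f\le\lambda^{C}g$ for a constant $C$. This constant may depend on the fixed integer $a$ of Sections \ref{sec rigid} and \ref{sec final}, but on nothing else.

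We use the standard fact that a family of $n^{O(1)}$ subsets of an $N$-element set, each of size at least $z$, has a hitting set of size $O(N\log n/z)$.

\subsubsection{Sparse Covers}

\begin{theorem}[\cite{AP90}]\label{thm cover}
Let $F$ be a connected graph with at most $n$ vertices, and let $r\ge1$. There is a collection of vertex sets, called clusters, such that every ball of radius $r$ is contained in a cluster, every cluster $C$ induces a subgraph $F[C]$ of diameter $O(r\log n)$, and every vertex belongs to $O(\log n)$ clusters.
\end{theorem}

\subsubsection{Distance Preservers}

A \emph{preserver} for a set of vertex pairs in a graph is a subgraph in which each of these pairs has its original distance. It is \emph{minimal} if no proper subgraph of it on the same vertices is a preserver.

\begin{theorem}[{\cite[Theorem 1.2]{GP26}}]\label{thm gp}
Every minimal preserver for $p$ pairs in an $N$-vertex graph has $O(N+(Np\log N)^{2/3})$ edges.
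\end{theorem}

\section{From Distance Preservers to Additive Spanners}\label{sec spanner}

In this section we fix a density parameter $k\ge1$, a radius parameter $b\ge1$, and a function $w$ on the real interval $[1,b]$ with $1\le w(r)\le r$. Write
\[
N_r=r^2k/w(r),
\]
and note that $N_r\ge r$. We say that $w$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] Let $r\in[1,b]$ and $\theta\ge1$. In every graph with $N\le\min\{n,\theta N_r\}$ vertices, any $p$ pairs, each at distance at most $r$, have a preserver of size $\lesssim Nk+p\,\theta\, w(r)$.
\item[(A2)] For every $r\in[1,b]$ we have $w(r)^2/r\le k\, w(b)/b$.
\end{itemize}
Throughout the section $w$ is assumed to be admissible. Section \ref{sec construction} describes the construction, and Section \ref{sec analysis} analyzes it.

\subsection{The Construction}\label{sec construction}

\subsubsection{Skeletons}

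Let $F$ be a connected graph with $N\le n$ vertices, and let $r\in[1,b]$. Fix one \emph{canonical} shortest path for every unordered pair of vertices, and fix the clusters given by Theorem \ref{thm cover} for radius $r$. A cluster $C$ is \emph{small} if $|C|\le N_r$, and \emph{large} otherwise.

Declare every vertex to be a \emph{port} independently with probability $\min\{1,c\log n/r\}$, for a large constant $c$. By Chernoff's bound and a union bound, we can fix an outcome with two properties. First, any $\lfloor r\rfloor$ consecutive vertices of a canonical path include a port. Second, every cluster and every subpath of a canonical path contains $O((z/r+1)\log n)$ ports, where $z$ is its number of vertices.

The ports cut every canonical path into pieces of length at most $r$. A piece between two consecutive ports is called a \emph{hop}; there are at most two other pieces, the \emph{end pieces}. Every hop is contained in a cluster. We fix one such cluster and call it the \emph{host} of the hop. The \emph{weight} of a hop with host $C$ is $0$ if $C$ is small, and $|C|/N_r>1$ if $C$ is large. The weight of a subpath is the total weight of its hops.

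The \emph{$r$-skeleton} of $F$ consists of a BFS tree of $F[C]$ for every cluster $C$, and, for every small cluster $C$, a smallest preserver in $F[C]$ for the endpoints of the hops that $C$ hosts.

\subsubsection{Subset Spanners}

Let $S\subseteq V(F)$ be a set of terminals. We define a subgraph $H(F,S,r)$ of $F$.

For every integer $j\ge0$, consider the canonical paths between terminals whose weight lies in $[2^j,2^{j+1})$. For each of them take the union of the hosts of its hops, and let $Z_j$ be a smallest set that hits all these unions. Weights are at most $n^2$, so only $O(\log n)$ of the sets $Z_j$ are nonempty.

For every $j$, every $s\in S$ and every $z\in Z_j$, do the following. Suppose that some canonical path starting at $s$ has a prefix of weight less than $2^{j+1}$ that ends at a port lying in a common cluster with $z$. Then select one such prefix and \emph{mark} its hops.

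The graph $H(F,S,r)$ consists of the $r$-skeleton and, for every large cluster $C$, a smallest preserver in $F[C]$ for the endpoints of the marked hops that $C$ hosts.

\subsubsection{The Spanner}

The spanner $H$ of the input graph $G$ is the union of three parts. Clusters, ports and weights refer to the $b$-skeleton of $G$.
\begin{enumerate}
\item The $b$-skeleton of $G$.
\item For every large cluster $C$ such that $\theta_C=|C|/N_b$ is at most $b$, the graph $H(G[C],S_C,\theta_C)$, where $S_C$ is the set of ports in $C$.
\item The graph $H(G,Z,b)$. Here $Z$ is a smallest set with the following property: for every prefix or suffix of a canonical path that has weight at least $b$, the host of one of its hops contains a vertex of $Z$.
\end{enumerate}

\subsection{Analysis of the Construction}\label{sec analysis}

\subsubsection{Analysis of the Number of Edges}

We first show that heavy paths have many vertices in their hosts.

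\begin{lemma}\label{lem volume}
If some hops of one canonical path have total weight $W$, then the union of their hosts has $\Omega(WN_r/\log^3n)$ vertices.
\end{lemma}
\begin{proof}
The hops of the path that are hosted by one cluster lie on a subpath of length $O(r\log n)$, which contains $O(\log^2n)$ ports. Every vertex belongs to $O(\log n)$ clusters, and thus to the hosts of $O(\log^3n)$ hops of the path. Summed over the given hops, the sizes of the hosts total at least $WN_r$.
\end{proof}

\begin{lemma}\label{lem subset size}
The $r$-skeleton of $F$ has size $\lesssim Nk$. The graph $H(F,S,r)$ has size
\[
\lesssim Nk+\frac{N\,|S|\,w(r)^2}{r^2k}.
\]
\end{lemma}
\begin{proof}
The sizes of the clusters sum to $O(N\log n)$, which bounds the size of the BFS trees. Let $C$ be a small cluster. If $|C|<r$, then $C$ has $O(\log n)$ ports, and its preserver has $O(|C|\log^2n)$ edges. Otherwise $C$ has $\lesssim|C|/r$ ports. By (A1) with $\theta=1$, its preserver has size
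\[
\lesssim |C|k+\frac{|C|^2}{r^2}\,w(r)\le |C|k+|C|\,\frac{N_r\,w(r)}{r^2}=2|C|k .
\]
This proves the first claim.

By Lemma \ref{lem volume}, $|Z_j|\lesssim N/(2^jN_r)$. Therefore the total weight of the marked hops is at most
\[
\sum_j|S|\cdot|Z_j|\cdot2^{j+1}\lesssim |S|\,N/N_r .
\]
Apply (A1) to every large cluster $C$, with $\theta=|C|/N_r$. The cluster contributes $\lesssim|C|k$ edges, plus $\lesssim w(r)$ edges per unit of weight of its marked hops. The second claim follows by summation.
\end{proof}

\begin{lemma}\label{lem size}
If $n\le k^3b^5/w(b)^3$, then $H$ has size $\lesssim nk$.
\end{lemma}
\begin{proof}
The first part of $H$ is covered by Lemma \ref{lem subset size}.

Consider a cluster $C$ of the second part, and write $\theta=\theta_C\in(1,b]$. As $|C|>N_b\ge b$, we have $|S_C|\lesssim|C|/b=\theta bk/w(b)$. By Lemma \ref{lem subset size} and (A2), the cluster contributes
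\[
\lesssim |C|k+|C|\cdot\frac{b}{w(b)}\cdot\frac{w(\theta)^2}{\theta}\le2|C|k
\]
edges. These contributions sum to $\lesssim nk$.

Finally, Lemma \ref{lem volume} gives $|Z|\lesssim n/(bN_b)=n\,w(b)/(b^3k)$. By Lemma \ref{lem subset size}, the third part has size $\lesssim nk+n^2w(b)^3/(b^5k^2)\le 2nk$.
\end{proof}

\subsubsection{Analysis of the Stretch}

In an $r$-skeleton, two vertices of a common cluster are at distance $O(r\log n)$. This applies in particular to the endpoints of a hop or of an end piece. Moreover, the distance between the endpoints of a hop of weight $0$ is preserved exactly.

\begin{lemma}\label{lem subset stretch}
For all $s,t\in S$, the graph $H'=H(F,S,r)$ satisfies $\dist_{H'}(s,t)\le \dist_F(s,t)+O(r\log n)$.
\end{lemma}
\begin{proof}
If the canonical $s$--$t$ path has weight $0$, then only its end pieces incur an error. Otherwise its weight lies in $[2^j,2^{j+1})$ for some $j\ge0$, and some $z\in Z_j$ lies in the host of one of its hops. In particular,
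\[
\dist_F(s,z)+\dist_F(z,t)\le \dist_F(s,t)+O(r\log n).
\]
The prefix of this path that ends at an endpoint of that hop is eligible for $j,s,z$. Hence some eligible prefix was selected; let $v$ be its last vertex. This prefix is a shortest path, and each of its hops is preserved exactly in $H'$. Since $v$ and $z$ lie in a common cluster,
\[
\dist_{H'}(s,z)\le \dist_F(s,v)+O(r\log n)\le \dist_F(s,z)+O(r\log n).
\]
The same holds for $t$ in place of $s$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem stretch}
For all $s,t\in V$ we have $\dist_H(s,t)\le \dist_G(s,t)+O(b\log n)$.
\end{lemma}
\begin{proof}
The endpoints of a hop of weight $\theta$ have additive error $O(\theta\log n)$ in $H$. For $\theta=0$ and for $\theta>b$ this is guaranteed by the skeleton. For $1<\theta\le b$ it follows from Lemma \ref{lem subset stretch}, because the hop is a shortest path of $G$ that lies inside its host. Thus the lemma holds if the canonical $s$--$t$ path has weight less than $2b$.

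Suppose that the weight is at least $2b$. Consider the shortest prefix of weight at least $b$. The host of one of its hops contains some $z\in Z$. Let $v$ be the first vertex of this hop. The weight of the path before $v$ is less than $b$, so $\dist_H(s,z)\le \dist_G(s,v)+O(b\log n)$. In the same way we find $z'\in Z$ and a port $v'$ of the path in a common cluster with $z'$, such that the weight after $v'$ is less than $b$ and $\dist_H(z',t)\le \dist_G(v',t)+O(b\log n)$.

As the total weight is at least $2b$, the vertex $v$ precedes $v'$. By Lemma \ref{lem subset stretch},
\[
\dist_H(z,z')\le \dist_G(z,z')+O(b\log n)\le \dist_G(v,v')+O(b\log n).
\]
Adding the three estimates completes the proof.
\end{proof}

Lemmas \ref{lem size} and \ref{lem stretch} yield the following theorem.

\begin{theorem}\label{thm reduction}
If $w$ is admissible and $n\le k^3b^5/w(b)^3$, then every $n$-vertex graph has a $+O(b\log n)$ spanner of size $\lesssim nk$.
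\end{theorem}

\section{Rigid Path Systems}\label{sec rigid}

A \emph{system} $\cP$ is a nonempty finite collection of \emph{paths}, where in this section a path is any nonempty sequence of distinct vertices. A \emph{segment} is a contiguous subsequence of a path. The \emph{mass} $\|\cP\|$ is the sum of the numbers of vertices of the paths. The \emph{degree} of $\cP$ is its mass divided by the number of distinct vertices that occur in it.

Any two consecutive vertices of a path form an \emph{arc}, which belongs to that path. Arcs of different paths are considered different. We write $x\preceq y$ if there is a directed walk, possibly empty, from $x$ to $y$, and we set $\Fut(x)=\{y: x\preceq y\}$. The \emph{reach} of the system is $\max_x|\Fut(x)|$. A vertex set $X$ is \emph{convex} if $x\preceq z\preceq y$ and $x,y\in X$ imply $z\in X$. An intersection of convex sets is convex.

A system is \emph{rigid} if its arcs contain no directed cycle and, whenever $x$ precedes $y$ on a path $P$, the only walk from $x$ to $y$ is the one along $P$. In particular, two paths of a rigid system share at most one vertex.

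A \emph{subsystem} is obtained by choosing some of the paths and replacing each of them by a nonempty subsequence. The original path is the \emph{parent} of the subsequence. Every walk of a subsystem expands into a walk of the system, so subsystems of rigid systems are rigid. Cutting paths into segments also preserves rigidity.

The \emph{middle vertex} of a path with $m$ vertices is its $\lceil m/2\rceil$-th vertex. The \emph{first half} of the path ends at the middle vertex, and the \emph{second half} starts there. Each half has at least $m/2$ vertices.

We say that a triple $(\ell,d_0,g)$ is \emph{valid} if every rigid system whose paths have at least $\ell$ vertices each, and whose degree $d$ is at least $d_0$, has reach at least $gd$. The aim of this section is to find valid triples with large $g$.

\subsection{Slabs}

Set $L=\lceil\log n\rceil+2$. The next lemma finds many disjoint convex sets, each of which contains many long paths.

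\begin{lemma}\label{lem slab}
Let $\ell,d\ge\lambda$. Let $\cP$ be a rigid system, and let $\cQ$ be a subsystem of degree at least $d$ whose paths have at least $\ell$ vertices each. Put $\sigma=\lfloor d/(16L^2)\rfloor$. Then there are a vertex $x_0$ and $m\ge\ell/(16L)$ disjoint convex sets $X_1,\dots,X_m\subseteq\Fut(x_0)$ with the following property.

Every $X_j$ contains $\sigma$ vertices, called sources, and at least $d/8$ rays starting at each source. A ray is a suffix of a path of $\cQ$ that has at least $\ell/2$ vertices and is contained in $X_j$. The rays of $X_j$ have distinct parents, and each of these parents contains exactly one source.

Convexity and $\Fut$ are taken with respect to $\cP$.
\end{lemma}
\begin{proof}
Let $M=\|\cQ\|$, and let $\nu\le M/d$ be the number of vertices of $\cQ$. Call a vertex \emph{good} if it lies in the first half of at least $d/4$ paths of $\cQ$. Restrict the first halves of the paths to the good vertices. The resulting subsystem $\cQ'$ has at most $M/\ell$ paths, and its mass is at least $M/2-\nu d/4\ge M/4$.

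For $x\preceq y$ let $I(x,y)=\{z:x\preceq z\preceq y\}$. This interval is \emph{fat} if it contains more than $\sigma$ good vertices. As $\sigma\ge1$, a fat interval has $x\ne y$. Let $h(x)$ be the largest $m$ for which there is a chain $x=x_0\preceq x_1\preceq\dots\preceq x_m$ with all the intervals $I(x_{j-1},x_j)$ fat. Then $x\preceq y$ implies $h(x)\ge h(y)$, and the inequality is strict if $I(x,y)$ is fat.

\textbf{Step 1: There is a long chain.} Suppose that $\max_xh(x)+1\le\ell/(8L)$. Every path of $\cQ'$ splits into at most $\ell/(8L)$ segments on which $h$ is constant. Cut each of these into \emph{blocks} of exactly $L$ vertices, discarding fewer than $L$ vertices. The discarded mass is at most $M/8$, so there are at least $M/(8L)\ge\nu d/(8L)$ blocks.

Let $D=d/(8L^2)$. As long as some vertex is the $i$-th vertex of at least one but fewer than $D$ blocks, for some $i$, delete those blocks. Fewer than $\nu LD=\nu d/(8L)$ blocks are deleted, so some block survives. Let $x$ be its first vertex.

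Start at $x$ and make $L-1$ steps, where step $i$ moves from the $i$-th to the $(i+1)$-st vertex of a surviving block. Two blocks share at most one vertex, so each step has at least $D$ possible destinations. We obtain at least $D^{L-1}$ different vertex sequences. Each of them consists of good vertices with the same value of $h$. If it ends at $y$, then it lies in $I(x,y)$, and this interval is not fat. Thus at most $\sigma^{L-1}$ sequences end at $y$. It follows that $(2\sigma)^{L-1}\le D^{L-1}\le n\sigma^{L-1}$, which contradicts the choice of $L$.

Hence there is a chain $x_0,\dots,x_m$ with fat intervals and $m>\ell/(8L)-1\ge\ell/(16L)$.

\textbf{Step 2: The slabs.} Let $X_j=\Fut(x_{j-1})\setminus\Fut(x_j)$. These sets are disjoint and convex. As the sources of $X_j$, choose $\sigma$ good vertices of $I(x_{j-1},x_j)$ other than $x_j$.

A source $v$ lies in the first half of at least $d/4$ paths of $\cQ$. Discard those whose parent contains $x_j$ or another source. Two parents share at most one vertex, so at most $\sigma\le d/8$ paths are discarded. The rays of $v$ are the suffixes of the remaining paths that start at $v$.

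These rays lie in $\Fut(x_{j-1})$. If a vertex $y$ of such a ray belonged to $\Fut(x_j)$, there would be a walk from $v$ to $y$ through $x_j$. By rigidity the parent of the ray would contain $x_j$, which we excluded. So the rays lie in $X_j$.
\end{proof}

\begin{lemma}\label{lem cubic}
For all $\ell,d_0\ge\lambda$, the triple $\big(\ell,\ d_0,\ \ell^2\min\{\ell,d_0\}/\lambda\big)$ is valid.
\end{lemma}
\begin{proof}
Let $\cP$ be a rigid system of degree $d\ge d_0$ whose paths have at least $\ell$ vertices. Apply Lemma \ref{lem slab} with $\cQ=\cP$. In each $X_j$ keep only
\[
\sigma'=\min\{\sigma,\lfloor\ell/4\rfloor\}\ge\frac{\min\{\ell,d\}}{32L^2}
\]
of the sources, together with their rays.

Let $Q$ be a ray, and let $v$ be a source other than that of $Q$. We claim that at most one vertex of $Q$ lies on the rays of $v$. Suppose that $y_1$ precedes $y_2$ on $Q$, and that both lie on rays of $v$. Walk from $v$ to $y_1$, and then along $Q$ to $y_2$. This walk ends with an arc of $Q$. So it differs from the walk along the ray of $v$ that contains $y_2$, contrary to rigidity.

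Rays with the same source share only that source. Therefore every ray has at least $\ell/2-\sigma'\ge\ell/4$ vertices that lie on no other ray, and
\[
|\Fut(x_0)|\ge\sum_{j=1}^m|X_j|\ge\frac{\ell}{16L}\cdot\sigma'\cdot\frac d8\cdot\frac\ell4\ge\frac{\ell^2\min\{\ell,d_0\}}{\lambda}\cdot d .\qedhere
\]
\end{proof}

\subsection{Amplification}

Let $\cP$ be a system, not necessarily rigid, on a ground set of at most $n$ vertices. A \emph{landmark scheme} assigns to every segment a set of vertices, called its \emph{landmarks}, and to every vertex $y$ a vertex set $U_y$, so that the following conditions hold.
\begin{itemize}
\item[(L1)] If $y$ is a landmark of a segment $\pi$, then $\pi\subseteq U_y$, and $y$ is a landmark of every segment of $\pi$.
\item[(L2)] Every collection of segments of distinct paths that have a common landmark is a rigid system.
\item[(L3)] Let $\pi$ be a member of such a collection, let $x\in\pi$, and let $z$ be reachable from $x$ within the collection. Then $z$ is a landmark of the prefix of $\pi$ that ends at $x$.
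\end{itemize}

\begin{lemma}\label{lem amplify}
Suppose that, in a landmark scheme, each of $q\ge1$ paths has a segment with at least $\ell$ vertices and at least $\Psi\ge1$ landmarks. Let
\[
\rho=\frac{q\,\ell}{\sum_y|U_y|}.
\]
If $(\ell/\lambda,d_0,g)$ is valid and $\rho\Psi\ge\lambda^2d_0$, then $\rho g<\lambda^3$.
\end{lemma}
\begin{proof}
Suppose that $\rho g\ge\lambda^3$. We prove by induction on $i=0,1,\dots,\tau$ that at least $q/2^i$ paths have a segment with at least $\ell/2^i$ vertices and at least $\lambda^i\Psi$ landmarks. For $i=\tau$ this is a contradiction, because $\lambda^\tau>n$.

The case $i=0$ is the hypothesis. Assume the claim for some $i<\tau$, and fix one such segment in each of these paths. Call a segment \emph{poor} if its first half has fewer than $\lambda^{i+1}\Psi$ landmarks. If at most half of the segments are poor, then the first halves of the other segments prove the claim for $i+1$.

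So suppose that more than half of them are poor. For a vertex $y$, let $\cS_y$ consist of the second halves of the poor segments that have $y$ as a landmark. Since $2^{i+1}\le\lambda$,
\[
\sum_y\|\cS_y\|\ge\frac{q}{2^{i+1}}\cdot\lambda^i\Psi\cdot\frac{\ell}{2^{i+1}}\ge q\ell\,\lambda^{i-2}\Psi .
\]
All vertices of $\cS_y$ lie in $U_y$. Hence some nonempty $\cS_y$ has degree at least $\rho\lambda^{i-2}\Psi\ge d_0$. This system is rigid by (L1) and (L2), and its paths have at least $\ell/\lambda$ vertices. By validity, one of its vertices reaches at least $g\rho\lambda^{i-2}\Psi\ge\lambda^{i+1}\Psi$ vertices.

That vertex lies in the second half of a poor segment $\pi$ with landmark $y$, so the middle vertex of $\pi$ reaches all these vertices as well. Apply (L3) to the collection of poor segments with landmark $y$. It shows that the first half of $\pi$ has at least $\lambda^{i+1}\Psi$ landmarks, although $\pi$ is poor. This contradiction completes the induction.
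\end{proof}

\subsection{Higher Powers}

We now use amplification to improve Lemma \ref{lem cubic} for large degrees. This subsection is needed only for Corollary \ref{cor near}.

\begin{lemma}\label{lem high}
For every integer $a\ge3$ there is a constant $C\ge1$ such that the triple $(\ell,\ \ell^{C},\ \ell^a/\lambda^{C})$ is valid for all $\ell\ge\lambda^{C}$.
\end{lemma}
\begin{proof}
For $a=3$ this is Lemma \ref{lem cubic}, with $C=1$. Assume that the lemma holds for $a$ with a constant $C$. We prove it for $a+1$ with
\[
C'=C+2a+B+5,\qquad\text{where } B=(a+1)2^{a+1}.
\]
Let $\ell\ge\lambda^{C'}$. Suppose that a rigid system $\cP$ has paths with at least $\ell$ vertices, degree $d\ge\ell^{C'}$, and reach
\begin{equation}\label{eq reach}
R<\ell^{a+1}d/\lambda^{C'} .
\end{equation}
Cutting paths keeps the degree and does not increase the reach. So we may assume that every path has between $\ell$ and $3\ell$ vertices. Let $M=\|\cP\|$, and let $|\cP|\le M/\ell$ denote the number of paths. Below, $\preceq$ and $\Fut$ refer to $\cP$.

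\textbf{Step 1: A landmark scheme.} The arcs that leave a vertex have distinct heads, which we call its \emph{successors}. A vertex is \emph{branching} if it has at least $d/4$ successors. There are $M-|\cP|\ge3M/4$ arcs, and at most $M/4$ of them leave non-branching vertices. Hence the subsystem $\cP'$ obtained by deleting all non-branching vertices has mass at least $M/2$.

For a vertex $y$, let $U_y$ be the set of branching vertices $x\preceq y$ such that at most half of the successors of $x$ reach $y$. Declare $y$ to be a landmark of a segment $\pi$ of a path of $\cP'$ if $\pi\subseteq U_y$.

Conditions (L1) and (L2) are immediate. In the situation of (L3), with common landmark $y$, we have $z\in U_y$ and so $z\preceq y$. Every vertex $v$ of the prefix reaches $z$, and every successor of $v$ that reaches $z$ also reaches $y$. Thus $v\in U_y$ implies $v\in U_z$, as required.

If $x\in U_y$, then $y\in\Fut(x)\setminus\Fut(x')$ for at least $d/8$ arcs $(x,x')$ of $\cP$. The sizes of these differences telescope along each path. Consequently,
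\begin{equation}\label{eq flux}
\frac d8\sum_y|U_y|\ \le\sum_{\text{arcs }(x,x')}\big(|\Fut(x)|-|\Fut(x')|\big)\ \le\ |\cP|\cdot R .
\end{equation}

\textbf{Step 2: Initial landmarks.} Let $\Psi=d/(4\ell^B)\ge1$. Call a path of $\cP'$ \emph{rich} if it has a segment with at least $\ell/\lambda$ vertices and at least $\Psi$ landmarks. We claim that the rich paths have total mass at least $M/8$.

Suppose not. The paths of $\cP'$ with fewer than $\ell/4$ vertices have total mass at most $M/4$. So the paths that are not rich and have at least $\ell/4$ vertices form a subsystem $\cQ_0$ of degree at least $d/8$.

Let $K=\ell^{a+1}$ and $D_i=(d/8)K^{1-2^i}$. By \eqref{eq reach} we have $R\le Kd/8$, and therefore $D_i^2/R\ge D_{i+1}$. Also, $D_i\ge d/\ell^B\ge\lambda$ for $i\le a+1$. For $i=1,\dots,a+1$ we construct a subsystem $\cQ_i$ of degree at least $D_i$, consisting of suffixes of paths of $\cQ_0$ with at least $\ell/2^{i+2}$ vertices each. We also construct a convex set $Y_i$ that contains $\cQ_i$ and has size at most $R(\lambda/\ell)^i$.

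Let $Y_0$ be the set of all vertices. Given $\cQ_i$ and $Y_i$, apply Lemma \ref{lem slab} to $\cQ_i$ with the parameters $\ell/2^{i+2}$ and $D_i$. It gives at least $\ell/\lambda$ disjoint convex sets $X_j$. The sets $X_j\cap Y_i$ have total size at most $\min\{R,|Y_i|\}\le R(\lambda/\ell)^i$. Let $Y_{i+1}$ be the smallest of them, and let $\cQ_{i+1}$ consist of the corresponding rays. Then $|Y_{i+1}|\le R(\lambda/\ell)^{i+1}\le R$, and
\[
\|\cQ_{i+1}\|\ge\frac{D_i}{32L^2}\cdot\frac{D_i}{8}\cdot\frac{\ell}{2^{i+3}}\ge D_i^2 .
\]
So $\cQ_{i+1}$ has degree at least $D_i^2/R\ge D_{i+1}$, as required.

Write $Y=Y_{a+1}$. By \eqref{eq reach}, $|Y|\le\lambda^{a+1-C'}d\le d/8$. The second halves of the paths of $\cQ_{a+1}$ form a system of degree at least $d/(2\ell^B)$, whose number of arcs is at least half its mass. Hence some vertex $x$ is the tail of at least $\Psi$ of its arcs. Their heads are distinct and lie in $Y$.

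Take a path of $\cQ_{a+1}$ that has $x$ in its second half, and let $\pi$ be its prefix ending at $x$. Then $\pi$ has at least $\ell/2^{a+4}\ge\ell/\lambda$ vertices. Let $z$ be one of the heads above, and let $v\in\pi$. We have $v\preceq z$ and $v,z\in Y$. By convexity, every successor of $v$ that reaches $z$ lies in $Y$. There are thus at most $d/8$ such successors, and so $v\in U_z$. It follows that $\pi$ has at least $\Psi$ landmarks. But $\pi$ is a segment of a path that is not rich. This contradiction proves the claim.

\textbf{Step 3: Amplification.} By the claim, there are $q\ge M/(24\ell)\ge|\cP|/24$ rich paths. Apply Lemma \ref{lem amplify} to $\cP'$, with $\ell/\lambda$ in place of $\ell$. By \eqref{eq flux} and \eqref{eq reach},
\[
\rho\ge\frac{|\cP|}{24}\cdot\frac\ell\lambda\cdot\frac{d}{8|\cP|R}\ge\frac{\lambda^{C'-2}}{\ell^{a}} .
\]
Since $\ell/\lambda^2\ge\lambda^C$, the induction hypothesis shows that $(\ell/\lambda^2,d_0,g)$ is valid for $d_0=\ell^C$ and $g=\ell^a/\lambda^{2a+C}$. We have
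\[
\rho\Psi\ge\tfrac14\lambda^{C'-2}\ell^{\,C'-a-B}\ge\lambda^2d_0
\qquad\text{and}\qquad
\rho g\ge\lambda^{C'-2-2a-C}\ge\lambda^3 .
\]
This contradicts Lemma \ref{lem amplify}.
\end{proof}

\section{The Size--Error Tradeoff}\label{sec final}

In Section \ref{sec preservers} we turn valid triples into bounds on distance preservers. In Section \ref{sec param} we use these bounds to exhibit admissible functions, and in Section \ref{sec rescale} we state the resulting tradeoffs.

\subsection{Distance Preservers}\label{sec preservers}

\begin{lemma}\label{lem preserver}
Let $\ell$ be a positive integer, let $k\ge1$ and $N\le n$, and let $(\ell/\lambda,d_0,g)$ be valid. Suppose that
\[
\ell k^2\ge\lambda^2d_0N\qquad\text{and}\qquad kg\ge\lambda^3N .
\]
Then every minimal preserver for $p$ pairs in an $N$-vertex graph has fewer than $13Nk+12p\ell$ edges.
\end{lemma}
\begin{proof}
Suppose that a minimal preserver $J$ has at least this many edges. Distances and degrees in this proof are those of $J$. Fix an oriented shortest path for each of the $p$ pairs, and call it the \emph{route} of the pair. By minimality, every edge lies on all shortest paths of some pair. Assign the edge to one such pair, and orient it along the route of that pair.

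Discard the edges whose head has degree less than $k$; there are at most $Nk$ of them. For each pair, list the heads of its remaining edges in their order on the route. Cut this list into sequences of exactly $12\ell$ vertices, discarding fewer than $12\ell$ vertices. These sequences are the paths of a system $\cP$, and their number $q$ satisfies $q\ell\ge Nk$.

Every arc $(x,x')$ of $\cP$ expands into a subpath of a route. This subpath has length $\dist(x,x')$, and it ends with the assigned edge whose head is $x'$. Since every edge was assigned once, different arcs expand into paths with different last edges.

\textbf{Step 1: A landmark scheme.} Let $U_y=V(J)$ for all $y$. Declare $y$ to be a landmark of a segment with first vertex $x$ and last vertex $x'$ if
\[
\dist(x,y)=\dist(x,x')+\dist(x',y)<\infty .
\]
Along every arc of such a segment, $\dist(\cdot,y)$ drops by exactly the length of the arc. This implies (L1).

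Consider a collection of segments with a common landmark $y$. It has no directed cycle. Every walk in it from a vertex $x$ to a vertex $z$ has total length $\dist(x,y)-\dist(z,y)\le\dist(x,z)$, and so it expands into a shortest path of $J$. This implies (L3).

To verify (L2), let $x$ precede $z$ on a segment $\pi$ of the collection, and let $e$ be the assigned edge with which $\pi$ enters $z$. Every shortest $x$--$z$ path ends with $e$. Indeed, otherwise we could splice it into the route, and obtain a shortest path that avoids $e$ for the pair to which $e$ is assigned. Hence the last arc of every walk from $x$ to $z$ belongs to $\pi$. Repeating the argument for the predecessor of $z$ on $\pi$, and so on, shows that the whole walk follows $\pi$.

\textbf{Step 2: Initial landmarks.} Let $P\in\cP$. Cut its first $3\ell$ vertices into three segments with $\ell$ vertices each. Its last $9\ell$ vertices have degree at least $k$, and a vertex of $J$ is adjacent to at most three vertices of a shortest path. So these $9\ell$ vertices have at least $3\ell k$ distinct neighbors.

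Let $y$ be a neighbor of one of them, say $v$. As $x$ moves along the route towards $v$, the quantity $\dist(x,y)-\dist(x,v)$ never decreases, and it takes values in $\{-1,0,1\}$. It changes at most twice, so it is constant on one of the three segments. Then $y$ is a landmark of that segment. Consequently, one of the three segments has at least $\Psi=\ell k$ landmarks.

\textbf{Step 3: Amplification.} In Lemma \ref{lem amplify} we have $\rho=q\ell/N^2\ge k/N$. By our assumptions, $\rho\Psi\ge\lambda^2d_0$ and $\rho g\ge\lambda^3$. This contradicts that lemma.
\end{proof}

We now substitute the valid triples of Section \ref{sec rigid}.

\begin{lemma}\label{lem pres3}
Let $u,k\ge1$ and $N\le\min\{n,\ u^3k,\ (uk)^{3/2}\}$. Then any $p$ pairs in an $N$-vertex graph have a preserver of size $\lesssim Nk+pu$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $u>k$.} Here $N\le u^2k$. By Theorem \ref{thm gp} there is a preserver of size
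\[
\lesssim N+(Np)^{2/3}=N+(Nk)^{1/3}\big(p\sqrt{N/k}\big)^{2/3}\le 2Nk+pu .
\]

\textbf{Case 2: $u\le k$.} Here $N\le uk^2$. Let $\ell=\lceil\lambda^3u\rceil$ and $d_0=\ell k^2/(\lambda^2N)\ge\lambda$. By Lemma \ref{lem cubic}, the triple $(\ell/\lambda,d_0,g)$ is valid for
\[
g=\min\left\{\frac{\ell^3}{\lambda^4},\ \frac{\ell^3k^2}{\lambda^5N}\right\}.
\]
We have $kg\ge\lambda^4\min\{u^3k,\ (uk)^3/N\}\ge\lambda^4N$. So Lemma \ref{lem preserver} applies, and it gives size $O(Nk+\lambda^3pu)$.
\end{proof}

\begin{lemma}\label{lem presa}
For every integer $a\ge3$ there is a constant $A\ge1$ with the following property. Let $u\ge1$, $k\ge u^{A}$ and $N\le\min\{n,\ u^ak\}$. Then any $p$ pairs in an $N$-vertex graph have a preserver of size $\lesssim Nk+pu$.
\end{lemma}
\begin{proof}
Let $C$ be the constant of Lemma \ref{lem high}, and let $A=C+a$. Put $\ell=\lceil\lambda^{C+3}u\rceil$, so that $\lambda^{C+2}u\le\ell/\lambda\le\lambda^{C+3}u$. By Lemma \ref{lem high}, the triple $(\ell/\lambda,d_0,g)$ is valid for $d_0=(\lambda^{C+3}u)^C$ and $g=\lambda^3u^a$. Let $k'=\lambda^{C(C+3)+2}k$. Then
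\[
\lambda^2d_0N\le k'u^{C+a}\le \ell\,(k')^2\qquad\text{and}\qquad k'g\ge\lambda^3N .
\]
Apply Lemma \ref{lem preserver} with $k'$ in place of $k$.
\end{proof}

\subsection{Setting Parameters}\label{sec param}

\begin{lemma}\label{lem param3}
Let $1\le b\le n^{1/5}$ and $k=\max\{n^{1/3}b^{-7/6},\ n^{5/18}b^{-13/18}\}$. Then every $n$-vertex graph has a $+O(b\log n)$ spanner of size $\lesssim nk$.
\end{lemma}
\begin{proof}
From $n\ge b^5$ we get $k\ge b^{2/3}\ge1$. Define
\[
w(r)=\max\{r^{1/2},\ r^{4/5}k^{-1/5}\}.
\]
Then $1\le w(r)\le r$, and $k\ge b^{2/3}$ implies $w(b)\le k$.

The two lower bounds on $w(r)$ give $N_r\le w(r)^3k$ and $N_r\le(w(r)k)^{3/2}$, respectively. So for $\theta\ge1$ and $u=\theta w(r)$ we have $\theta N_r\le\min\{u^3k,(uk)^{3/2}\}$, and (A1) follows from Lemma \ref{lem pres3}.

The function $w(r)^2/r=\max\{1,r^{3/5}k^{-2/5}\}$ is nondecreasing. It is therefore at most $w(b)^2/b\le k\,w(b)/b$, which is (A2).

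Finally, $k^3b^5/w(b)^3=\min\{k^3b^{7/2},\ k^{18/5}b^{13/5}\}\ge n$. The lemma follows from Theorem \ref{thm reduction}.
\end{proof}

\begin{lemma}\label{lem parama}
Let $a\ge3$ be an integer, and let $A$ be the constant of Lemma \ref{lem presa}. Let $1\le b\le n^{1/(3A+5)}$ and $k=n^{1/3}/b^{\,5/3-2/(a+1)}$. Then every $n$-vertex graph has a $+O(b\log n)$ spanner of size $\lesssim nk$.
\end{lemma}
\begin{proof}
The bound on $b$ gives $k\ge b^A\ge b$. Define $w(r)=r^{2/(a+1)}$, so that $N_r=w(r)^ak$.

To verify (A1), let $u=\theta w(r)$. If $u\ge r$, take one shortest path for each pair; this uses at most $pr\le pu$ edges. Otherwise $u\le b$, so that $k\ge u^A$. As $\theta N_r\le u^ak$, Lemma \ref{lem presa} applies.

Condition (A2) holds because $w(r)^2/r\le1\le k\,w(b)/b$. Finally, $k^3b^5/w(b)^3=n$, and the lemma follows from Theorem \ref{thm reduction}.
\end{proof}

\subsection{Rescaling}\label{sec rescale}

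Let $c_0\ge1$ be a constant such that the error in Theorem \ref{thm reduction} is at most $c_0b\log n$. Given $\beta\ge c_0\log n$, we set $b=\beta/(c_0\log n)$. Replacing $b$ by $\beta$ in the size bounds costs only a polylogarithmic factor. For $6\le\beta<c_0\log n$, the bounds below are met by the $+6$ spanner of size $O(n^{4/3})$ from \cite{BKMP10}. Recall that $\lambda^{O(1)}=2^{O(\sqrt{\log n})}$. Lemma \ref{lem param3} now gives our first result.

\begin{corollary}\label{cor main}
For every $6\le\beta\le n^{1/5}$, every unweighted undirected $n$-vertex graph has a $+\beta$ spanner with at most
\[
2^{O(\sqrt{\log n})}\cdot\left(\frac{n^{4/3}}{\beta^{7/6}}+\frac{n^{23/18}}{\beta^{13/18}}\right)
\]
edges. In particular, $n^{4/3+o(1)}/\beta^{7/6}$ edges suffice for $6\le\beta\le n^{1/8}$.
\end{corollary}

Given $\epsilon>0$, choose an integer $a\ge3$ with $2/(a+1)\le\epsilon$, and let $\delta=1/(3A+5)$. Lemma \ref{lem parama} gives our second result.

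\begin{corollary}\label{cor near}
For every $\epsilon>0$ there is $\delta>0$ such that, for every $6\le\beta\le n^\delta$, every unweighted undirected $n$-vertex graph has a $+\beta$ spanner with at most
\[
2^{O_\epsilon(\sqrt{\log n})}\cdot\frac{n^{4/3}}{\beta^{5/3-\epsilon}}
\]
edges.
\end{corollary}

\end{document}
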